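\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\P{{\mathbb P}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\eps{\varepsilon}
\def\alg{{\rm alg}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On triple intersections of unit circles through three generic points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider three families of $n$ unit circles in the plane, concurrent at points $p_1,p_2,p_3$, respectively. We show that for almost every choice of these points, namely whenever their three mutual distances are algebraically independent, the families have $O_\eps(n^{30/19+\eps})$ triple points. If two of the distances are algebraically independent, the bound is $O_\eps(n^{18/11+\eps})$. For such points this improves the bound $O(n^{11/6})$ of Raz, Sharir, and Solymosi and the later bound $O(n^{12/7})$ of Solymosi and Zahl. The circles themselves are arbitrary.
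\end{abstract}

\noindent{\bf Keywords.} Incidences, unit circles, polynomial partitioning, differential algebra.

\section{Introduction}

Fix distinct points $p_1,p_2,p_3\in\R^2$, and let $\C_i$ consist of $n$ unit circles through $p_i$. A \emph{triple point} is a point that lies on three distinct circles,\footnote{Without this proviso, a circle common to all three families would give infinitely many triple points.} one from each family. Three pencils of lines can have quadratically many triple points, and Sz\'ekely conjectured that unit circles cannot. Elekes, Simonovits, and Szab\'o~\cite{ESSz} confirmed this with an unspecified power saving, and Raz, Sharir, and Solymosi~\cite{RSS} obtained the bound $O(n^{11/6})$. The best bound that we know of is $O(n^{12/7})$, due to Solymosi and Zahl~\cite{SZ}.

We lower the exponent from $12/7\approx1.714$ to about $1.579$, for almost all $p_1,p_2,p_3$. Throughout the paper, $m\in\{0,1,2,3\}$ denotes the transcendence degree over $\Q$ of the field generated by the three distances $\|p_i-p_j\|$.

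\begin{thm}\label{main}
For $i=1,2,3$, let $\C_i$ be any family of $n$ unit circles through $p_i$. For every $\eps>0$, the number of triple points is
$$
O(n^{30/19+\eps})\quad\text{if } m=3,\qquad\text{and}\qquad O(n^{18/11+\eps})\quad\text{if } m=2 .
$$
The constants of proportionality depend only on $\eps$.
\end{thm}

The triples with $m<3$ lie in a countable union of hypersurfaces of $\R^6$. The case $m=2$ covers, for example, almost all collinear triples and almost all isosceles triangles. We obtain no improvement when $m\le1$.

The problem belongs to the framework of Elekes and Szab\'o~\cite{ESz}, in which one counts the zeros of a trivariate polynomial on a Cartesian product. The proofs in \cite{RSS,SZ}, and the proof of the general bound of Raz, Sharir, and de Zeeuw~\cite{RSdZ}, share one scheme. In our setting, two triple points on a common circle of $\C_3$ are viewed as an incidence between a pair of circles of $\C_1$ and a pair of circles of $\C_2$. One then uses a Szemer\'edi--Trotter bound, by which $N$ such pairs have $O(N^{4/3})$ incidences. The gain in \cite{SZ} comes from using only pairs of nearby circles. We keep that idea, and replace the incidence exponent $4/3$ by any number larger than $(2^m+2)/(2^m+1)$.

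The source of the improvement is easiest to see for lines. The field $\R$ has derivations $\partial_1,\dots,\partial_m$ that differentiate with respect to the independent distances. Apply a derivative $\partial^\mu$ of order at most $2J+1$ to an incidence relation $y=sx+h$. No term of the result contains two derivatives of order larger than $J$. So, once the derivatives of order at most $J$ are given, we get a number that can be computed from the point alone, and also from the line alone. There are about $2^m$ times as many derivatives of order at most $2J+1$ as of order at most $J$. These numbers lift the incidences to a space whose dimension is large compared with that of the lifted points and lines, and polynomial partitioning is very efficient there.

Most of the work goes into showing that the new coordinates are algebraically independent. For lines this can fail. For unit circles, we show that a failure would force a certain curve of genus $3$ to have constant moduli, which is impossible because these moduli record the distances $\|p_i-p_j\|$.

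Several tools are borrowed. We use the partitions of Guth and Katz~\cite{GK} with constant degree, as did Solymosi and Tao~\cite{ST}. Generic points of ultraproducts are used for the Elekes--Szab\'o problem by Bays and Breuillard~\cite{BaBr}. A maximizing subgraph, an ultraproduct and differentiation also appear, in support of an argument with heights, in the recent power saving for unit distances~\cite{OAI}; see also \cite{So}. The step concerning constant moduli follows the pattern of the work of Buium~\cite{Bu} and Hrushovski~\cite{Hr} on the Mordell--Lang conjecture, and rests on a theorem of Pillay and Ziegler~\cite{PZ}.

\section{Unit circles through points of three unit circles}

As in \cite{RSS}, we replace each circle by its center. Let $C_i$ be the unit circle centered at $p_i$. The centers of $\C_i$ form a set $S_i\subset C_i$, and Theorem~\ref{main} takes the following form.

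\begin{thm}\label{mainalt}
Assume that $m\ge2$, and let $S_i\subset C_i$, $i=1,2,3$, be sets of $n$ points. The number of unit circles that contain three distinct points, one from each $S_i$, is $O_\eps(n^{\alpha+\eps})$, where $\alpha=3(2^m+2)/(2^{m+1}+3)$.
\end{thm}

From now on $m\ge 2$, and the points are labeled so that $\|p_1-p_2\|\neq2$. We parameterize each $C_i$, minus one point, by the tangent of half the polar angle. The letters $a,a',b,b',c$ are the parameters of points $x_1,x_1'\in C_1$, $x_2,x_2'\in C_2$, and $x_3\in C_3$. By ``the circle $a$'' we mean the unit circle centered at $x_1$, and so on.

\paragraph{Flags.}
A \emph{flag} is a tuple $\varphi=(a,a',b,b',c,u,u')\in\R^9$, with $u,u'\in\R^2$, that satisfies
\begin{equation}\label{flag}
\|u-x_1\|^2=\|u-x_2\|^2=\|u-x_3\|^2=1,\qquad
\|u'-x_1'\|^2=\|u'-x_2'\|^2=\|u'-x_3\|^2=1 .
\end{equation}
We regard it as an incidence between $\ba=(a,a')$ and $\bb=(b,b')$. For a finite set $\F$ of flags, $N(\F)$ is the number of distinct pairs $\ba$ in $\F$ plus the number of distinct pairs $\bb$.

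Suppose that the Jacobians of (\ref{flag}) with respect to $(b,b',u,u')$ and to $(a,a',u,u')$ are both invertible at $\varphi$. Then $(a,a',c)$ and $(b,b',c)$ are two systems of local coordinates on the variety of flags. Let $Y_1$ and $Y_2$ be the vector field $\partial/\partial c$ in the first and in the second system, respectively. We call $\varphi$ \emph{regular} if, in addition, $Y_1,Y_2,[Y_1,Y_2]$ are linearly independent at $\varphi$. Regularity is thus the nonvanishing of one fixed polynomial in $\varphi$ and $p_1,p_2,p_3$.

The theorem follows from two propositions, proved in Sections~\ref{se:reg} and~\ref{se:inc}.

\begin{prop}\label{pr:reg}
There is a nonzero real polynomial $G(a,a',c)$, of degree bounded by an absolute constant, such that every flag with $G(a,a',c)\neq0$ is regular.
\end{prop}

\begin{prop}\label{pr:inc}
Let $\beta>(2^m+2)/(2^m+1)$. Every finite set $\F$ of regular flags satisfies $|\F|=O(N(\F)^\beta)$, with a constant that depends only on $\beta$.
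\end{prop}

\begin{proof}[Proof of Theorem~\ref{mainalt}]
This is a version of the proximity argument of \cite{SZ}. Discard the $O(1)$ circles that have no parameter or that pass through two of the $p_i$. This costs $O(n)$ triple points, and circles of different families are now distinct. For each remaining triple point $u$ choose one triple $(a,b,c)$ of circles through it. A pair $(a,c)$ is chosen at most twice. The pairs for which $G(a,\cdot,c)$ vanishes identically lie on a curve of bounded degree, so there are $O(n)$ of them, and we discard their triple points too. Let $M\le2n^2$ be the number of triple points that are left.

An ordered pair of these points with the same $c$ defines a flag. Only $O(M)$ of these flags are not regular, since the first point leaves $O(1)$ roots $a'$ of $G(a,\cdot,c)$.

For $1\le g\le n$, split each of $S_1,S_2$ into $g$ blocks of at most $\lceil n/g\rceil$ consecutive parameters. This defines a grid of $g^2$ boxes in the $(a,b)$-plane. For fixed $c$, the relevant pairs $(a,b)$ lie on a curve of bounded degree, and so occupy $O(g)$ boxes. By the Cauchy--Schwarz inequality, at least a constant times $M^2/(ng)$ ordered pairs of triple points share both $c$ and the box. Take $g=\lfloor\tau M/n\rfloor$ for a small absolute constant $\tau$; if this is $0$ then $M=O(n)$. We obtain a set $\F$ of at least $M$ regular flags, with $N(\F)\le2n\lceil n/g\rceil=O(n^3/M)$. Proposition~\ref{pr:inc} gives $M=O((n^3/M)^\beta)$, that is, $M=O(n^{3\beta/(1+\beta)})$. The exponent tends to $\alpha$ as $\beta$ tends to $(2^m+2)/(2^m+1)$.
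\end{proof}

\subsection{Properties of the curves $\gamma_\bb$}\label{se:curves}

In this subsection $k$ is any real closed field, and $p_1,p_2,p_3\in k^2$ satisfy $m\ge2$ and $\|p_1-p_2\|\ne2$. Flags may have coordinates in an extension of $k$. A flag is \emph{generic} if $a,a',c$ are algebraically independent over $k$. Two distinct unit circles meet in finitely many points, and at most two unit circles join two distinct points. Hence, for a generic flag, the fields $k(a,c)$, $k(u)$, $k(b,c)$ have the same algebraic closure, and likewise with primes. In particular $b,b',c$ are independent too, so the roles of $p_1$ and $p_2$ are symmetric.

For a generic flag, let $\gamma_\bb$ be the irreducible plane curve over $k(\bb)^\alg$ whose generic point is $\ba$.

\begin{lem}\label{geom}
(i) For a generic flag $\varphi$, any three of $a,a',b,b'$ are algebraically independent over $k$, and $k^\alg(\varphi)=k^\alg(\ba,\bb)$.

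(ii) Two generic flags with the same curve $\gamma_\bb$ have the same pair $\bb$.
\end{lem}

\begin{proof}
Write a point $(z_1,z_2)$ as $z=z_1+iz_2$, with second coordinate $\bar z=z_1-iz_2$, so that $\|z\|^2=z\bar z$. After a M\"obius change of the parameters, we have $x_1=p_1+a$ and $\bar x_1=\bar p_1+1/a$, and similarly for the other centers. Expanding $\|u-x_2\|^2$ in powers of $b$ shows the following.
\begin{itemize}
\item[$(*)$] The only point of the circle $b$ that is defined over $k(b')^\alg$ is $p_2$.
\end{itemize}

\emph{The curve $X_b$.} Parameterize the circle $b$ by $u=x_2+t$, $\bar u=\bar x_2+1/t$. For $j=1,3$, put $d=d_j=p_j-x_2$ and $\rho=d\bar d$; note that $\rho$ is transcendental over $k$. The circle through $p_j$ with parameter $e$ contains $u$ if and only if $(t-d-e)(1/t-\bar d-1/e)=1$, that is,
\begin{equation}\label{E}
(1-\bar dt)e^2-(t-d)(1-\bar dt)e+t(t-d)=0 .
\end{equation}
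This defines a curve $E_j\subset\P^1\times\P^1$, symmetric under $(t,e)\mapsto(-e,-t)$. The two roots $e_1,e_2$ satisfy
\begin{equation}\label{sum}
e_1+e_2=t-d=u-p_j,\qquad 1/e_1+1/e_2=1/t-\bar d=\bar u-\bar p_j .
\end{equation}
The discriminant of (\ref{E}) is $t^2q(q-4)$, where $q=(t-d)(1/t-\bar d)=\|u-p_j\|^2$. Its zero set is
$$
R(d)=\{d,\ 1/\bar d\}\cup\{t\mid \bar dt^2+(3-\rho)t+d=0\}.
$$
These four points are distinct, because $\rho\notin\{0,1,9\}$. So $E_j$ is a smooth double cover of the $t$-line, branched over $R(d_j)$, and of the $e$-line, branched over $-R(d_j)$.

Let $Z_j$ be the plane curve $q(q-4)=0$. It consists of the lines $z=p_j$, $\bar z=\bar p_j$ and a circle of radius $2$. The set $Z_1\cap Z_3$ is finite and $p_2\notin Z_1$, so $R(d_1)\cap R(d_3)=\emptyset$ by $(*)$. The fiber product $X_b$ of $E_1$ and $E_3$ over the $t$-line is therefore a smooth irreducible curve, with coordinates $(t,a,c)$.

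We claim that no branch value of $c\colon X_b\to\P^1$ lies in $\P^1(k^\alg)$. A branch value either belongs to $-R(d_3)$, or is attained at a point with $t\in R(d_1)$. In the first case $\|x_3-x_2\|^2\in\{0,4\}$, which is impossible if $x_3$ is defined over $k^\alg$. In the second case $u$ lies on $Z_1$ and on the circle $c$ (read as the line $z=p_3$ if $c=0$, and $\bar z=\bar p_3$ if $c=\infty$). These have no common component. If $c\in\P^1(k^\alg)$, then $u$ is defined over $k^\alg$, so $u=p_2\notin Z_1$, a contradiction.

\emph{Proof of (i).} By the claim, and since $b,b'$ are independent, $X_b$ and $X_{b'}$ have disjoint sets of branch values over the $c$-line. Their fiber product $\Gamma$ over that line is thus smooth. It is also irreducible, since $\P^1$ has no nontrivial unramified cover. The flag $\varphi$ is a generic point of $\Gamma$ over $k(\bb)^\alg$, and $a,a'$ are nonconstant on $\Gamma$. Together with symmetry, this gives the first assertion.

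Consider a point of $\Gamma$ with $a=a'=0$. Its $c$-coordinate is algebraic over both $k(b)$ and $k(b')$, so it lies in $\P^1(k^\alg)$. On $X_b$, the equation $a=0$ gives $t\in\{0,d_1\}$. The claim excludes $t=d_1$. For $t=0$ we have $c\in\{0,-d_3\}$, so $c=0$. The same holds on $X_{b'}$. Hence there is exactly one such point of $\Gamma$. The linear part of (\ref{E}) is $d(e-t)$, so $a$ is a local parameter there. It follows that $\Gamma\to\gamma_\bb$ has degree one. As $\Gamma$ is defined over $k^\alg(\bb)$, this proves (i).

\emph{Proof of (ii).} Let $T$ be the set of values $a_0$ such that the map $a\colon\Gamma\to\P^1$ is ramified at \emph{every} point above $a_0$. Since $\Gamma$ is the normalization of $\gamma_\bb$, the set $T$ depends only on $\gamma_\bb$. It contains $-R(d_1)$, and we show that it contains nothing else.

Suppose that $a_0\in T\setminus(-R(d_1))$. Then $E_1$ has two points $(t_1,a_0)$, $(t_2,a_0)$, both unramified over $a_0$. Assume that $t_1\notin R(d_3)$. Then $X_b$ has two points $(t_1,a_0,c_1)$, $(t_1,a_0,c_2)$, again unramified over $a_0$. So $\Gamma\to X_b$ ramifies above both, which means that $c_1,c_2$ are branch values for $X_{b'}$. They therefore lie in $k(b')^\alg\setminus k^\alg$. By (\ref{sum}) and $(*)$, the corresponding point $u$ is $p_2$. But then $c_1\in k^\alg$, a contradiction. Hence $t_1\in R(d_3)$, and likewise $t_2\in R(d_3)$. By (\ref{sum}) and the symmetry of $E_1$,
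\begin{equation}\label{pair}
(t_1+t_2-d_1)(1/t_1+1/t_2-\bar d_1)=1 .
\end{equation}
Expand at $b=\infty$, where $d_j=p_j-p_2-b$ and $\bar d_j\to g_j:=\bar p_j-\bar p_2\neq0$. Two elements of $R(d_3)$ tend to $1/g_3$, and the other two are $d_3$ and $d_3-4/g_3+o(1)$. There are three cases.
\begin{itemize}
\item If $t_1,t_2$ are both unbounded, then so is the left side of (\ref{pair}).
\item If both are bounded, then (\ref{pair}) forces $2g_3=g_1$. So $p_3$ is the midpoint of $p_1p_2$, and $m\le1$.
\item Otherwise, (\ref{pair}) gives $\|p_3-p_1\|^2+s\lambda=1$, with $s\in\{1,-3\}$ and $\lambda=(\bar p_3-\bar p_1)/(\bar p_3-\bar p_2)$. Then $\lambda\in k$, all three squared distances lie in $\Q(\lambda)$, and again $m\le1$.
\end{itemize}
Each case is impossible, so $T=-R(d_1)$.

The elements of $R(d)$ have sum $2(\rho-1)/\bar d$, and their reciprocals have sum $2(\rho-1)/d$. These sums determine $(d,\bar d)$ up to replacing it by $(-1/\bar d,-1/d)$. The replacement changes $R(d)$, since at $t=-1/\bar d$ we have $q=2+2\rho\notin\{0,4\}$. So $T$ determines $d_1$, and hence $b$. The map $a'$ determines $b'$ in the same way.
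\end{proof}

\paragraph{Differential equations.}
For a derivation $\delta$, write $k\langle\ba\rangle=k(\ba,\delta\ba,\delta^2\ba,\dots)$. A \emph{constant} is an element annihilated by $\delta$. We need the canonical base property of Pillay and Ziegler~\cite{PZ} (see also \cite[Theorem 2.7]{LS}), which reads as follows in algebraic terms.

\begin{quote}
Let $k_0\subset L$ be algebraically closed differential subfields of a sufficiently saturated and homogeneous differentially closed field of characteristic $0$. Let $\ba$ be a tuple such that $k_0\langle\ba\rangle$ has finite transcendence degree over $k_0$. Let $k_0\langle\mathbf e\rangle$ be the smallest differential field containing $k_0$ over which the differential locus of $\ba$ over $L$ is defined. Then $k_0\langle\mathbf e\rangle\subset F(\kappa)$, for some tuple $\kappa$ of constants and some differential field $F\supset k_0\langle\ba\rangle$ that is algebraically disjoint from $k_0\langle\ba,\mathbf e\rangle$ over $k_0\langle\ba\rangle$.
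\end{quote}

\begin{lem}\label{ode}
Let $\varphi$ be a generic flag in a field $K\supset k$, and let $\delta$ be a derivation of $K$ with $\delta k\subset k$. Suppose that $a$ is transcendental over $k\langle\bb\rangle$, that $b$ is transcendental over $k\langle\ba\rangle$, and that $k\langle\ba\rangle$ has finite transcendence degree over $k$. Then the three numbers $\|p_i-p_j\|^2$ are constants.
\end{lem}

\begin{proof}
Apply the quoted theorem with $k_0=k^\alg$ and $L=k\langle\bb\rangle^\alg$. The Zariski closure of the differential locus of $\ba$ over $L$ is $\gamma_\bb$. So an automorphism that fixes $k_0\langle\mathbf e\rangle$ pointwise preserves $\gamma_\bb$, and fixes $\bb$ by Lemma~\ref{geom}(ii). Thus $\bb\in k_0\langle\mathbf e\rangle$. By Lemma~\ref{geom}(i), the whole flag has coordinates in $F(\kappa)$. Moreover, $b$ is transcendental over $F$.

We may assume that $F$ is algebraically closed, and then so is its field $F_0$ of constants. Since $F$ is linearly disjoint from the constants over $F_0$, the field $F(\kappa)$ is the function field over $F$ of a variety $V$ defined over $F_0$.

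Now use the construction in Lemma~\ref{geom} on the circle $a$, with $d_j=p_j-x_1$ and $\rho_j=d_j\bar d_j$, for $j=2,3$. The flag gives a generic point over $F$ of the curve $X_a$, and hence of its quotient
$$
H:\quad y^2=\prod_{\tau\in R(d_2)\cup R(d_3)}(t-\tau),
$$
a hyperelliptic curve of genus $3$. So $V$ dominates $H$. The $F_0$-points are dense in $V$, so some irreducible curve in $V$ that is defined over $F_0$ also dominates $H$. This curve dominates every conjugate of $H$ under the field automorphisms of $F$ over $F_0$. By the theorem of de Franchis and Severi~\cite{Sa}, a fixed curve dominates only finitely many curves of genus at least $2$, up to isomorphism. Consequently, each cross-ratio of the eight branch points of $H$ has finitely many conjugates, and so lies in $F_0$.

After scaling by $\bar d$, the set $R(d)$ consists of $\rho$, $1$ and the roots of $\tau^2+(3-\rho)\tau+\rho$. Its $j$-invariant is a function in $\Q(\rho)$ with a pole at $\rho=9$, where exactly two of the points collide. Hence $\rho_2,\rho_3\in F_0$. The cross-ratio
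$$
\frac{(d_2-1/\bar d_2)(d_3-1/\bar d_3)}{(d_2-d_3)(1/\bar d_2-1/\bar d_3)}=-\frac{(\rho_2-1)(\rho_3-1)}{\|p_2-p_3\|^2}
$$
then shows that $\|p_2-p_3\|^2\in F_0$. The same argument applies to $a'$. So all sides of the triangles $p_2p_3x_1$ and $p_2p_3x_1'$ have constant squared lengths. Finally, $p_1$ is at unit distance from the two distinct points $x_1,x_1'$. Its squared distances to $p_2$ and $p_3$ are thus algebraic over $F_0$, and are constants too.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:reg}}\label{se:reg}

Take $k=\R$. It is enough to show that every generic flag is regular. Indeed, by Chevalley's theorem, the flags that are not regular then project to a constructible subset of $(a,a',c)$-space that has bounded complexity and is not Zariski dense.

The Jacobian of the first three equations of (\ref{flag}) with respect to $(b,u)$ is singular only if $\|x_1-x_3\|^2$ or $\|u-p_2\|^2$ belongs to $\{0,4\}$. This does not happen for a generic flag. The other three such blocks are alike, so $Y_1$ and $Y_2$ are defined.

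Suppose that $[Y_1,Y_2]$ lies in the span of $Y_1,Y_2$. Put $Y=Y_2/(Y_2a)$, which is differentiation with respect to $a$ along $\gamma_\bb$. Then $[Y_1,Y]$ is in the same span and annihilates $a$, so it is a multiple of $Y_1$. Hence $Y$ preserves the kernel of $Y_1$, which consists of the functions algebraic over $k(\ba)$. All the Taylor coefficients $Y^ja'/j!$ of $\gamma_\bb$ at $\ba$ are therefore algebraic over $k(\ba)$, so $\gamma_\bb$ is defined over $k(\ba)^\alg$. By Lemma~\ref{geom}(ii), $\bb$ is algebraic over $k(\ba)$, contrary to Lemma~\ref{geom}(i). \hfill$\square$

\subsection{Proof of Proposition~\ref{pr:inc}}\label{se:inc}

Put $Q=\beta/(\beta-1)$. The hypothesis on $\beta$ says that $Q<2^m+2$.

Suppose that the proposition fails. Then there are triples of points, all with the same $m$, and sets $\F_\nu$ of regular flags for them, such that $|\F_\nu|/N(\F_\nu)^\beta\to\infty$ as $\nu\to\infty$. Replace each $\F_\nu$ by a nonempty subset that maximizes this ratio. Then
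\begin{equation}\label{extremal}
\frac{|\G|}{|\F_\nu|}\le\left(\frac{N(\G)}{N(\F_\nu)}\right)^\beta\qquad\text{for all }\G\subset\F_\nu .
\end{equation}

\paragraph{A limit flag.}
Passing to a subsequence, we may assume that the same $m$ of the three squared distances, say $\sigma_1,\dots,\sigma_m$, are algebraically independent for all $\nu$. For each $\nu$, extend them to a transcendence basis of $\R$ over $\Q$. The partial derivatives with respect to $\sigma_1,\dots,\sigma_m$ extend to commuting derivations $\partial_1,\dots,\partial_m$ of $\R$.

Let $k$ be the ultraproduct of these differential fields along a nonprincipal ultrafilter. It is real closed. It contains limit points $p_1,p_2,p_3$ that satisfy the assumptions of Section~\ref{se:curves}, and $(\partial_i\sigma_j)$ is still the identity matrix. Let a subset of $k^9$ be defined by finitely many differential polynomial equations and inequations. We define its \emph{measure} as the limit, along the ultrafilter, of the proportion of $\F_\nu$ that satisfies the corresponding conditions over $\R$. This measure is finitely additive.

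By the Ritt--Raudenbush theorem~\cite{Ko}, the radical differential ideals in the ring of differential polynomials over $k$ in nine variables satisfy the ascending chain condition. In particular, the zero set of each is defined by finitely many equations. Choose such an ideal $\mathfrak p$, maximal subject to its zero set $W$ having positive measure. By maximality,
\begin{equation}\label{null}
\text{a differential polynomial outside $\mathfrak p$ vanishes only on a null subset of $W$.}
\end{equation}
So $\mathfrak p$ is prime. Let $K$ be the fraction field of the quotient by $\mathfrak p$, and let $\varphi\in K^9$ be the image of the variables. Then $\varphi$ is a regular flag. A sum of squares vanishes on $W$ only if each term does. Hence $K$ is formally real, and $k$ is algebraically closed in $K$.

Let $K_A$ and $K_B$ be the subfields generated over $k$ by all the derivatives $\partial^\mu\ba$, respectively $\partial^\mu\bb$, for $\mu\in\mathbb Z_{\ge0}^m$. The flag $\varphi$ is not algebraic over $K_A$. Otherwise, by (\ref{null}), a positive proportion of $\F_\nu$ would use each pair $\ba$ only $O(1)$ times, whereas $|\F_\nu|/N(\F_\nu)\to\infty$. The same holds for $K_B$.

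It follows that $\varphi$ is generic. Indeed, let $Z$ be its algebraic locus over $k$. Near $\varphi$, the flags with the same $\ba$ form a smooth curve tangent to $Y_1$. As $\varphi$ is not algebraic over $k(\ba)$, it is a generic point of this curve, which therefore lies in $Z$. So $Y_1$ is tangent to $Z$. The same holds for $Y_2$, hence for $[Y_1,Y_2]$, and $\dim Z=3$. By Lemma~\ref{geom}(i), we also see that
\begin{equation}\label{transc}
\text{$a$ is transcendental over $K_B$, and $b$ is transcendental over $K_A$.}
\end{equation}

\paragraph{Partitioning.}
The next lemma turns (\ref{extremal}) into a statement about $K$.

\begin{lem}\label{part}
Let $f=(f_1,\dots,f_s)\in K^s$ be algebraically independent over $k$. If $f$ has transcendence degree at most $r$ over $K_A$, and also over $K_B$, then $s\le Qr$.
\end{lem}

\begin{proof}
Choose among the $f_j$ a transcendence basis of $K_A(f)$ over $K_A$. Each remaining $f_j$ satisfies a polynomial equation, with nonzero leading coefficient, whose coefficients are polynomials in this basis and in the derivatives of $\ba$. Do the same over $K_B$. Remove from $W$ the null set where one of these leading coefficients, or a denominator of some $f_j$, vanishes. Let $\G_\nu\subset\F_\nu$ be the corresponding sets of flags. For almost all $\nu$ we get a map $f\colon\G_\nu\to\R^s$. It sends the flags with a given $\ba$, or with a given $\bb$, into a variety of dimension at most $r$ and of bounded degree.

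Fix an integer $D$. The constants below do not depend on $D$ or $\nu$. Apply the polynomial partitioning theorem~\cite{GK} to $f(\G_\nu)$, counted with multiplicity. It gives a nonzero polynomial of degree at most $D$ such that each connected component of the complement of its zero set receives $O(D^{-s}|\F_\nu|)$ flags. The ultraproduct of these polynomials does not vanish at $f$. So, by (\ref{null}), the proportion of flags sent to the zero set tends to $0$.

Let $\G_{\nu,1},\G_{\nu,2},\dots$ be the sets of flags in the components, and put $\pi_i=|\G_{\nu,i}|/|\F_\nu|$. A variety of dimension at most $r$ and bounded degree meets $O(D^r)$ components, by a theorem of Barone and Basu~\cite{BB}. Thus $\sum_iN(\G_{\nu,i})=O(D^rN(\F_\nu))$, and (\ref{extremal}) yields
$$
\sum_i\pi_i\le\big(\max_i\pi_i\big)^{1/Q}\sum_i\pi_i^{1/\beta}=O\big(D^{r-s/Q}\big).
$$
The left side tends to the measure of $W$, which is positive. Since $D$ is arbitrary, $r\ge s/Q$.
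\end{proof}

\paragraph{Independence of the derivatives.}
We now combine Lemmas~\ref{ode} and~\ref{part}.

\begin{lem}\label{free}
The elements $\partial^\mu a,\partial^\mu a',\partial^\mu b$, for $\mu\in\mathbb Z_{\ge0}^m$, are algebraically independent over $k$.
\end{lem}

\begin{proof}
Let $\Omega=\Omega_{K/k}$ be the space of K\"ahler differentials, and let $\Omega_A,\Omega_B$ be the $K$-subspaces spanned by $dK_A$ and $dK_B$. The transcendence degree of a tuple over $k$ is the rank of its differentials in $\Omega$. Over $K_B$ it is their rank in $\Omega/\Omega_B$, and similarly for $K_A$. The derivations act by $\partial_j(f\,dg)=\partial_jf\,dg+f\,d\partial_jg$. This makes $\Omega$ a module over the ring of linear differential operators with coefficients in $K$, with submodules $\Omega_A$ and $\Omega_B$. Let $\omega_1\in\Omega/\Omega_B$ be the class of $da$, and $\omega_2\in\Omega/\Omega_A$ the class of $db$. Both are nonzero, by (\ref{transc}).

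Let $\Psi(a,a',b,b')=0$ be the irreducible relation over $k$ among these four elements. By Lemma~\ref{geom}(i), its four partial derivatives are nonzero at $\varphi$. Put
$$
\theta=\Psi_a\,da+\Psi_{a'}\,da'=-\Psi_b\,db-\Psi_{b'}\,db'\ \in\ \Omega_A\cap\Omega_B .
$$
The form $\theta$ annihilates $Y_1$ and $Y_2$, and so, by regularity, not $[Y_1,Y_2]$. Therefore $d\theta=h\,da\wedge db+\theta\wedge\theta'$, for some form $\theta'$ and some $h\neq0$.

Map $\bigwedge^2\Omega$ to $(\Omega/\Omega_B)\otimes_K(\Omega/\Omega_A)$ by $\zeta\wedge\zeta'\mapsto\zeta\otimes\zeta'-\zeta'\otimes\zeta$. For $\zeta\in\Omega_A\cap\Omega_B$, let $\Lambda(\zeta)$ be the image of $d\zeta$. The map $\Lambda$ is $K$-linear, because $df\wedge\zeta$ has image $0$. It commutes with the derivations, which act on the tensor product by the Leibniz rule. Also $\Lambda(\theta)=h\,\omega_1\otimes\omega_2$. Hence
\begin{equation}\label{tensor}
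P\theta=0\quad\text{implies}\quad(Ph)(\omega_1\otimes\omega_2)=0,\qquad\text{for every operator }P .
\end{equation}

For any subfamily of the derivations, let $\D_t$ be the space of operators of order at most $t$ in that subfamily. Apply Lemma~\ref{part} to a transcendence basis of the corresponding derivatives of $\ba$. Since $da'$ is a multiple of $da$ modulo $\Omega_B$, we get
\begin{equation}\label{growth}
\dim\D_t\theta\le\dim(\D_t\,da+\D_t\,da')\le Q\dim\D_t\omega_1 .
\end{equation}
The same holds with $b,b',\omega_2$ in place of $a,a',\omega_1$.

We claim that no nonzero operator annihilates $\theta$. Otherwise take a minimal subfamily, say $\partial_1,\dots,\partial_\ell$, in which there is such an operator. By minimality $\dim\D_t\theta\ge\binom{t+\ell-1}{\ell-1}$. In view of (\ref{tensor}) and (\ref{growth}), Lemma~\ref{ops} in the appendix applies. It shows that $\dim\D_t\omega_i=O(t^{\ell-1})$. It also provides, after renumbering, an operator
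$$
\delta=\partial_\ell-\sum_{j<\ell}\lambda_j\partial_j,\qquad\lambda_j\in K,
$$
with two properties. Its symbol divides the principal symbol of every operator in $\partial_1,\dots,\partial_\ell$ that annihilates $\omega_1$ or $\omega_2$, and the elements $\delta^j\omega_1$ span a finite-dimensional space.

By (\ref{growth}), the derivatives of $a$ in $\partial_1,\dots,\partial_\ell$ are algebraically dependent over $k$. Applying $d$ to a relation of minimal degree, we find a nonzero operator with coefficients in $K_A$ that annihilates $da$, and hence $\omega_1$. The symbol of $\delta$ divides its principal symbol, so the $\lambda_j$ are algebraic over $K_A$. By symmetry they are algebraic over $K_B$. Lemma~\ref{part}, with $r=0$, now shows that $\lambda_j\in k$.

So $\delta$ is a derivation of $K$ that preserves $k$, $K_A$ and $K_B$, and commutes with $d$. The elements $\delta^j\ba$, $j\ge0$, have finite transcendence degree over $K_B$, and therefore over $k$, by Lemma~\ref{part}. By (\ref{transc}) and Lemma~\ref{ode}, $\delta\sigma_\ell=0$. But $\delta\sigma_\ell=1$. This proves the claim.

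Now use (\ref{growth}) for the full family. It shows that $\dim\D_t\omega_i$ grows like $t^m$, so no nonzero operator annihilates $\omega_1$ or $\omega_2$. Suppose that $P_0\theta+P_1da+P_2db=0$. Reducing modulo $\Omega_B$ gives $P_1=0$, reducing modulo $\Omega_A$ gives $P_2=0$, and then $P_0=0$. Since $\theta,da,db$ and $da,da',db$ are bases of the same $K$-space, the lemma follows.
\end{proof}

\paragraph{The lifting.}
Fix $J\ge1$, and put $n_J=\binom{J+m}{m}$. Let $K_J$ be generated over $k$ by the derivatives of $a,a',b,b'$ of order at most $J$. By Lemma~\ref{free}, its transcendence degree over $k$ is $3n_J$. Over $K_A$, and over $K_B$, it is at most $n_J$.

Let $J<|\mu|\le2J+1$, and apply $\partial^\mu$ to the equation $\Psi(a,a',b,b')=0$. In each resulting monomial, the orders of the derivatives of $a,a',b,b'$ add up to at most $2J+1$, so at most one of them exceeds $J$. The equation thus has the form
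$$
A_\mu+B_\mu+R_\mu=0 .
$$
Here $A_\mu$ is a $K_J$-linear form in the derivatives of $\ba$ of order larger than $J$, $B_\mu$ is such a form in the derivatives of $\bb$, and $R_\mu\in K_J$. Consequently, $A_\mu$ lies both in $K_JK_A$ and in $K_JK_B$. The field $K_J'$ generated by $K_J$ and all the $A_\mu$ therefore still has transcendence degree at most $n_J$ over each of $K_A,K_B$.

On the other hand, $A_\mu$ equals $\Psi_a\,\partial^\mu a+\Psi_{a'}\,\partial^\mu a'$ plus terms of lower order. So these forms are linearly independent. By Lemma~\ref{free}, their variables are algebraically independent over $K_J$. Hence $K_J'$ has transcendence degree $3n_J+(n_{2J+1}-n_J)$ over $k$, and Lemma~\ref{part} gives
$$
2+\frac{n_{2J+1}}{n_J}\le Q .
$$
As $J\to\infty$, the left side tends to $2+2^m>Q$. This contradiction proves Proposition~\ref{pr:inc}. \hfill$\square$

\section{Conclusion}

Because the constant in Theorem~\ref{main} does not depend on the points, the theorem can be restated without mention of transcendence. For fixed $n$ and $\eps$, consider the triples $(p_1,p_2,p_3)$ for which some families violate the bound given for $m=3$. By the Tarski--Seidenberg theorem, they form a semialgebraic set. This set has measure zero, so it lies in a single hypersurface of $\R^6$, which may depend on $n$. Our proof gives no explicit value for the constant.

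The natural goal for this line of argument is the bound $O(n^{3/2+\eps})$ for all triples of distinct points. It would follow from a near-linear bound in Proposition~\ref{pr:inc}, valid for all triples. We fall short of it in two respects. First, the problem has only three parameters, and this limits our incidence exponent to $10/9$. Second, the method gives nothing new for $m\le1$. For $m=1$ the formula in Theorem~\ref{mainalt} returns $12/7$. For $m=0$ the entire configuration may be algebraic, and then every derivation annihilates it. Progress in that case seems to call for arithmetic tools, such as the heights used in \cite{OAI,So}. We know of no superlinear lower bound for any triple of points.

\appendix

\section{Operators that annihilate a tensor product}

Let $K$ be a field of characteristic $0$ with commuting derivations $\partial_1,\dots,\partial_\ell$. Let $\D$ be the ring of linear differential operators in them over $K$, and $\D_t$ the subspace of operators of order at most $t$.

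\begin{lem}\label{ops}
Let $\omega_1,\omega_2$ be nonzero elements of two $\D$-modules, with $\dim\D_t\omega_i$ at least a positive constant times $t^{\ell-1}$. Suppose that a nonzero $P\in\D$ annihilates $\omega_1\otimes\omega_2$. Then $\dim\D_t\omega_i=O(t^{\ell-1})$. Moreover, after renumbering the derivations, there is an operator $\delta=\partial_\ell-\sum_{j<\ell}\lambda_j\partial_j$, with $\lambda_j\in K$, such that

(i) the symbol of $\delta$ divides the principal symbol of every operator that annihilates $\omega_1$ or $\omega_2$;

(ii) the elements $\delta^j\omega_1$, $j\ge0$, span a finite-dimensional space over $K$.
\end{lem}

\begin{proof}
Let $I_i\subset\D$ be the annihilator of $\omega_i$.

\emph{Step 1: the initial forms define a hyperplane.} Take any $\delta$ of the stated shape and any $w\in(0,1]$. The monomials $\partial^\mu\delta^j$, where $\partial^\mu$ involves only $\partial_1,\dots,\partial_{\ell-1}$, form a $K$-basis of $\D$. Give $\partial^\mu\delta^j$ the weight $|\mu|+wj$. Each commutator $[\delta,\partial_i]$, $i<\ell$, is a $K$-combination of $\partial_1,\dots,\partial_{\ell-1}$. So commutators lower the weight, and the associated graded ring is a polynomial ring $K[\xi_1,\dots,\xi_{\ell-1},\eta]$.

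Let $V_i\subset(K^\alg)^\ell$ be the zero set of the ideal of initial forms of $I_i$. The graded module of $\D\omega_i$ is the quotient by this ideal, and weight is comparable to order. Hence $\dim\D_t\omega_i=\Theta(t^{\dim V_i})$, and $\dim V_i\ge\ell-1$. By weighted homogeneity, every component of $V_i$ contains the origin.

Filter $\D\omega_1\otimes\D\omega_2$ by the sum of the weights. Its graded module is the tensor product of the two graded modules. Let $P_0$ be the initial form of $P$. By the Leibniz rule, the part of top weight in $P(\omega_1\otimes\omega_2)$ is the class of $P_0(v_1+v_2)$, where $v_1,v_2$ are the two tuples of variables. Therefore $P_0$ vanishes on $V_1+V_2$.

Choose components $V_i'\subset V_i$ of dimension at least $\ell-1$. The closure $H$ of $V_1'+V_2'$ is a proper irreducible subvariety that contains both, so $H=V_1'=V_2'$. Being closed under addition, $H$ is a linear hyperplane. For any other component $V$ of $V_1$ or $V_2$, the closure of $V+H$ is proper, irreducible, and contains $H$, so $V\subset H$. Thus $V_1=V_2=H$, and $H$ is defined over $K$.

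This proves the bound on $\dim\D_t\omega_i$. For $w=1$ the filtration is by order and does not depend on $\delta$. Renumber the derivations and fix $\delta$ so that its symbol defines the resulting hyperplane. Then (i) holds.

\emph{Step 2: the hyperplane does not depend on the weight.} Write $H_w$ for the hyperplane obtained from this $\delta$ and the weight $w$, so that $H_1=\{\eta=0\}$. For $w<1$, homogeneity forces $H_w=\{L=0\}$, where $L$ is either $\eta$ or a linear form in the $\xi_i$. By the Nullstellensatz, some operator in $I_1$ has a power of $L$ as its initial form. It has the same initial form for all nearby weights. This also applies at $w=1$, with $L=\eta$. So $H_w$ is locally constant on $(0,1]$, and $H_w=\{\eta=0\}$ for every $w$.

\emph{Step 3: letting the weight tend to zero.} Order the monomials $\partial^\mu\delta^j$ first by $|\mu|$, then by $j$, and then lexicographically; call this order $\prec$. Let $\prec_w$ be the order by weight, with ties broken by $\prec$. Both are well-orders, and for both the exponents of leading monomials add under multiplication. For either order, the monomials that do not lead any element of $I_1$ form a basis of $\D\omega_1$.

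By Dickson's lemma, there are finitely many elements of $I_1$ such that every $\prec$-leading monomial of $I_1$ is divisible by one of theirs. For small $w$, these elements have the same leading monomials under $\prec_w$. The basis for $\prec_w$ is then contained in the basis for $\prec$, so the two bases are equal. By Step 2, some power $\delta^j$ is a $\prec_w$-leading monomial of $I_1$. It is therefore the $\prec$-leading monomial of some element of $I_1$. That element involves only powers of $\delta$, which proves (ii).
\end{proof}

\end{document}
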